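\documentclass[11pt]{article}
\usepackage{float,amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{How to Recognize a Branching Curve}
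\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient algebraic condition for a plane curve with nodes and cusps to be the branching curve of a generic cover of $\PP^2$, of any degree and by any surface. It rests on an inequality: a square root of $\omega(-1)$ on the normalization has at most $\iota/24$ independent sections, where $\iota$ is the number of flexes. The cases of equality correspond bijectively to covers with a Weyl group of type $A$, $D$ or $E$ as monodromy group.
\end{abstract}

\section*{Introduction}

We solve the following recognition problem: given an irreducible curve $B\subset\PP^2$ with nodes and cusps, decide by algebraic conditions on $B$ whether there is a generic cover $f:X\to\PP^2$ branched along $B$, and construct all such covers. Nothing is assumed about the surface $X$ or about the degree of $f$.

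This is the existence problem for multiple planes, the two-dimensional counterpart of Riemann's existence theorem. Enriques \cite{En} and Zariski \cite{Za} translated it into a question about $\pi_1(\PP^2\setminus B)$. Zariski also found that the answer depends on the position of the singularities: a sextic with six cusps is a branching curve if and only if the cusps lie on a conic. Segre \cite{Se} extended this criterion to projections of smooth surfaces in $\PP^3$; see \cite{FL} for a modern account. For projections from higher dimension, Friedman, Lehman, Leyenson and Teicher \cite{FLLT} have a criterion that needs a second plane curve as input, the image of the double curve of a model in $\PP^3$. Kulikov \cite{Ku99} describes the branching curves of $m$-canonical projections for $m\ge21$, and points out that no satisfactory algebro-geometric description is available in general. Hoxhaj and Schicho \cite{HS} treat the case $X=\PP^2$ algorithmically, using the linear normalization of $B$ and the Veronese surface that contains it. The companion question of uniqueness is Chisini's problem \cite{Ch,Ca,Ku99,Ne}; our proofs are independent of the results on it.

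Let $B$ have even degree $b$, with $\delta$ nodes and $\kappa$ cusps, and let $R$ be its normalization. By Pl\"ucker's formula, the number of flexes of $B$ is
\[ \iota=3b(b-2)-6\delta-8\kappa . \]

\begin{mainthm}
\begin{enumerate}[(1)]
\item Every line bundle $A$ on $R$ with $A^{2}\cong\omega_R(-1)$ satisfies
\[ h^0(R,A)\le \frac{\iota}{24}. \]
\item The bundles $A$ with equality correspond bijectively to the irreducible real orthogonal representations of $\pi_1(\PP^2\setminus B)$ that send meridians to reflections, and the two meridians at each singular point to distinct reflections. The image of such a representation is a Weyl group of type $A$, $D$ or $E$.
\item The generic covers of degree at least $3$ branched along $B$ correspond bijectively to those bundles $A$ with equality for which the homogeneous linear system \eqref{eq:cubic} has a nonzero solution. This solution gives the multiplication table of the cover.
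\end{enumerate}
\end{mainthm}

The squares of the sections of $A$ are the equations of adjoint curves of degree $b-4$ that touch $B$ wherever they meet it outside the adjoint divisor. So the theorem says that branching curves are extremal with respect to such contact curves. For a sextic with six cusps we have $\iota/24=1$, and the contact curve is Zariski's conic. We also prove the theorem for covers by singular surfaces.

For a generic cover, $A$ is the restriction of $\omega_X\otimes f^*\OO(1)$ to the ramification curve, and the equality $h^0(A)=\iota/24$ follows easily from the known formula for $\chi(\OO_X)$. The main content of the theorem is the inequality and the passage from equality back to a cover. We start from the symmetric determinantal representation of $B$ defined by $A$ and discard an isotropic block. What remains is an orthogonal bundle on the orbifold $(\PP^2,\frac12B)$. This bundle is always stable, and its second Chern number is at most $\iota/24-h^0(A)$. In the case of equality it is therefore flat. A separate topological argument shows that its monodromy is finite.

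Several ingredients are borrowed. Catanese \cite{Ca} showed that a generic cover is determined by $B$ and the normal bundle of the ramification curve, which is $A(2)$, together with a marking at the cusps. Symmetric resolutions are taken from Beauville \cite{Be}. Equality in a Bogomolov inequality was used by Panov \cite{Pa} to construct flat connections on the complement of a curve. The shortening of segments in Section~\ref{sec:int} is modelled on the wall crossing of Cecotti and Vafa \cite{CV} and on spectral networks \cite{GMN}.

The paper is organized as follows. Section~\ref{sec:setup} fixes the terminology and states the result in full generality. Section~\ref{sec:orb} relates quadratic forms on $\PP^2$ to bundles on the orbifold. Section~\ref{sec:ineq} proves the inequality, and Section~\ref{sec:int} proves the finiteness of the monodromy. Section~\ref{sec:cover} establishes the bijection and constructs the covers. Section~\ref{sec:alg} collects the steps in an algorithm and gives examples.

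\section{Multiple Planes and their Branching Curves}\label{sec:setup}

We work over $\CC$. Let $B\subset\PP^2$ be an irreducible curve of degree $b$ with equation $F$, whose singularities are nodes and ordinary cusps. The group $\Pi:=\pi_1(\PP^2\setminus B)$ is generated by the \emph{meridians}, the conjugates of small loops around $B$, and all meridians are conjugate. The local fundamental group at a singular point is generated by two meridians. They commute at a node and satisfy the braid relation at a cusp. A singular point is \emph{essential} for a homomorphism defined on $\Pi$ if these two meridians have distinct images.

A \emph{simple cover} with branching curve $B$ is a finite map $f:X\to\PP^2$ from an irreducible normal surface, unramified outside $B$, whose monodromy sends meridians to transpositions. We consider covers up to isomorphism over $\PP^2$. A simple cover is \emph{generic} if all singular points of $B$ are essential. This is equivalent to the usual definition, in which $X$ is smooth and the ramification curve is the normalization of $B$; see \cite[Proposition~1]{Ku99}. By the Hurwitz formula for the preimage of a line, a branching curve has even degree. So we assume that $b$ is even.

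We fix a set $\Sigma$ of singular points of $B$, which will be the essential ones. For generic covers, and for the theorem in the introduction, $\Sigma$ is the set of all singular points. Let $\delta$ and $\kappa$ be the numbers of nodes and cusps in $\Sigma$, and put
\[ \iota:=3b(b-2)-6\delta-8\kappa . \]
Let $\nu:R\to B$ be the normalization of $B$ at the points of $\Sigma$. A \emph{square root} is a line bundle $A$ on $R$ with $A^2\cong\omega_R(-1)$, up to isomorphism. There are finitely many square roots. If $R$ is smooth of genus $g$, then there are $2^{2g}$.

A \emph{reflection representation} is an irreducible representation $\rho:\Pi\to O(r,\RR)$, up to isomorphism, that sends meridians to reflections and has $\Sigma$ as its set of essential points. It is irreducible over $\CC$ as well, because an endomorphism of $\rho$ preserves the $(-1)$-eigenline of a reflection and hence has a real eigenvalue.

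A simple cover of degree $n$ has monodromy group $S_n$. If its set of essential points is $\Sigma$, then the action of $S_n$ on the vectors in $\RR^n$ with coordinate sum zero is a reflection representation. The automorphism group of the root system $A_{n-1}$ is $\pm S_n$, so this representation determines the monodromy up to conjugation. Hence the simple covers of degree $n$ with essential set $\Sigma$ are the same as the reflection representations whose image is a Weyl group of type $A_{n-1}$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item Every square root $A$ satisfies $h^0(R,A)\le\iota/24$.
\item Call $A$ \emph{extremal} if equality holds. There is a natural bijection $A\mapsto\rho_A$ from the extremal square roots to the reflection representations.
\item The image of a reflection representation of dimension $r$ is a Weyl group of type $A_r$, $D_r$ or $E_r$.
\end{enumerate}
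\end{theorem}

Parts (a), (c) and (b) are proved in Sections~\ref{sec:ineq}, \ref{sec:int} and \ref{sec:cover}. Theorem~\ref{thm:cover} then singles out type $A$.

\section{Quadratic Forms and Orbifold Bundles}\label{sec:orb}

Near any point, the pair $(\PP^2,B)$ is analytically isomorphic to $\CC^2/\Gamma$ together with the image of the mirrors of a reflection group $\Gamma$. The group $\Gamma$ is trivial outside $B$. It is $S_2$ at a smooth point of $B$, $S_2\times S_2$ at a node, and $S_3$ at a cusp. These charts define a compact complex orbifold $\cP$ with a finite map $p:\cP\to\PP^2$. Its fundamental group is the quotient of $\Pi$ by the squares of the meridians. The pullback $H$ of the class of a line is a K\"ahler class, because $p$ is finite, and degrees are taken with respect to $H$. The divisor of mirrors has class $\frac b2H$, so
\[ H^2=1,\qquad c_1(T_\cP)=\Bigl(3-\frac b2\Bigr)H . \]

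A \emph{reflection bundle} is a holomorphic vector bundle $V$ on $\cP$ with an everywhere nondegenerate symmetric bilinear form, such that each reflection in a chart acts as a reflection on the fibers over its mirror. A singular point of $B$ is \emph{essential for $V$} if the two generating reflections of $\Gamma$ act differently on the fiber $V_0$ over the origin. In this case $V_0$ is the sum of $\CC^2$ and a trivial representation. Otherwise it is the sum of the sign character and a trivial representation. A reflection representation $\rho$ defines a flat reflection bundle $V_\rho$ with essential set $\Sigma$.

A \emph{form with discriminant $B$} is a vector bundle $G$ on $\PP^2$ with a symmetric map $Q:G\to G^\vee$ such that the divisor of $\det Q$ is $B$. We use $Q$ to regard $G$ as a subsheaf of $G^\vee$.

\begin{lemma}\label{lem:dict}
The functor $V\mapsto G=p_*V$ gives a bijection between isometry classes of reflection bundles and of forms with discriminant $B$. The inverse is
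\begin{equation}\label{eq:V}
V=(p^*G+t\cdot p^*G^\vee)^{\vee\vee}\subset p^*G^\vee ,
\end{equation}
where $t$ is a reduced local equation of the union of the mirrors. The corank of $Q$ is $2$ at the points that are essential for $V$, and it is $1$ at the other points of $B$.
\end{lemma}

\begin{proof}
Near a smooth point of $B$ we use a chart $(t,y)\mapsto(x,y)=(t^2,y)$. A reflection bundle has a local orthonormal frame $e_1,\dots,e_r$ in which $e_1$ is anti-invariant and the other sections are invariant. Then $p_*V$ has the frame
\begin{equation}\label{eq:frame}
g_1=te_1,\quad g_2=e_2,\ \dots,\ g_r=e_r,
\end{equation}
with Gram matrix $\mathrm{diag}(x,1,\dots,1)$. Conversely, a symmetric matrix whose determinant has a simple zero can be brought into this shape, with $x$ a local equation of $B$. Then \eqref{eq:V} has the orthonormal frame $g_1/t,g_2,\dots,g_r$. So the two constructions are inverse to each other outside finitely many points.

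Both constructions give reflexive sheaves, and these are locally free on a smooth surface. Forms and isomorphisms extend over the finitely many points by Hartogs' theorem. The form on $V$ remains nondegenerate, since its determinant has no divisor of zeros. The eigenvalues of a reflection on the fibers of $V$ are constant along its mirror. This proves the bijection.

Let $z\in B$, and let $V_0$ be the fiber of $V$ over the origin of a chart at $z$. By averaging, the values at the origin of the invariant sections of $V$ fill the subspace $V_0^\Gamma$. The form is nondegenerate on this subspace. Hence the rank of $Q(z)$ is $\dim V_0^\Gamma$, which is $r-2$ if $z$ is essential and $r-1$ otherwise.
\end{proof}

We write $\delta(V)$ and $\kappa(V)$ for the numbers of nodes and cusps that are essential for $V$. Since $V\cong V^\vee$, the rational class $c_1(V)$ is zero. We regard $c_2(V)$ as a rational number.

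\begin{lemma}\label{lem:rr}
Let $V$ be a reflection bundle and $G=p_*V$. Then
\[ \chi(\PP^2,G(-1))=\frac{b(b-2)}8-\frac{\delta(V)}4-\frac{\kappa(V)}3-c_2(V). \]
\end{lemma}

\begin{proof}
Let $r$ be the rank of $V$. Since $p_*$ is exact and $\chi(\PP^2,\OO(-1))=0$, the left side is the Euler characteristic on $\cP$ of the virtual bundle $E=(V-\OO^r)(-1)$. By Kawasaki's Riemann--Roch theorem \cite{Ka},
\[ \chi(\cP,E)=\sum_Z\int_Z\frac{\ch_\gamma(E)\,\td(T_Z)}{\ch_\gamma(\lambda_{-1}N_Z^\vee)} . \]
Here $Z$ runs over the components of the orbifold of pairs (point, element $\gamma$ of its isotropy group), $N_Z$ is the normal bundle, and $\ch_\gamma$ is the Chern character weighted with the eigenvalues of $\gamma$. There are three kinds of components.

For $\gamma=1$ we have $\ch(E)=-c_2(V)$, and the contribution is $-c_2(V)$.

The pairs in which $\gamma$ is a reflection form the normalization $Z$ of the divisor of mirrors. Both eigenbundles of $\gamma$ on $V|_Z$ carry a nondegenerate form, so they have degree zero. Hence $\ch_\gamma(E)=-2(1-H)$. Moreover
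\[ \frac{\td(T_Z)}{1+e^{-c_1(N_Z)}}=\frac12\Bigl(1+\frac{c_1(T_Z)+c_1(N_Z)}2\Bigr)=\frac12\Bigl(1+\frac{c_1(T_\cP)}2\Bigr). \]
Since $\int_ZH=b/2$, the contribution is $\frac b2\bigl(1-\frac12(3-\frac b2)\bigr)=\frac{b(b-2)}8$.

The remaining components are isolated points, one for each node and one for each cusp. At a node $\gamma=-1$, and at a cusp $\gamma$ is a $3$-cycle. The contribution is $(\tr(\gamma|V_0)-r)/\det(1-\gamma|\CC^2)$, divided by the order of the centralizer of $\gamma$. At an essential node this is $-4/(4\cdot4)=-\frac14$. At an essential cusp it is $-3/(3\cdot3)=-\frac13$. At the other singular points $\gamma$ acts trivially on $V_0$, and the contribution is zero.
\end{proof}

We need the Donaldson--Uhlenbeck--Yau theorem for orbifolds: a slope stable holomorphic vector bundle on a compact K\"ahler orbifold has a Hermite--Einstein metric \cite{UY,ES}. If the orbifold is a surface and $c_1=0$, then the Chern--Weil formula expresses $c_2$ as a positive constant times the squared $L^2$-norm of the curvature. This gives the following form of the Bogomolov inequality.

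\begin{theorem}\label{thm:duy}
A stable bundle $V$ on $\cP$ with $c_1(V)=0$ satisfies $c_2(V)\ge0$. If $c_2(V)=0$, then $V$ is the flat bundle of an irreducible unitary representation of $\pi_1(\cP)$.
\end{theorem}

We also use that every global holomorphic section of a unitary flat bundle on $\cP$ is parallel. Indeed, its squared norm is plurisubharmonic and therefore constant.

\section{The Inequality}\label{sec:ineq}

Let $A$ be a square root, and put $\cN:=\nu_*A(2)$. This is a torsion free sheaf of rank one on $B$. It needs two local generators at the points of $\Sigma$ and one at the other points. Duality for the finite map $\nu$ gives
\[ \mathcal{H}om_B(\cN,\OO_B(b))\cong\nu_*\bigl(A^{-1}(-2)\otimes\omega_R(3)\bigr)\cong\cN . \]
The resulting pairing is symmetric because the rank is one. By \cite[Theorem~B]{Be} and its proof, the minimal graded free resolution of a sheaf with such a pairing can be chosen symmetric:
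\begin{equation}\label{eq:res}
0\longrightarrow\bigoplus_i\OO(-a_i)\xrightarrow{\ M\ }\bigoplus_i\OO(a_i)\longrightarrow\cN\longrightarrow0,\qquad M=M^t,\quad \det M=F .
\end{equation}
The entry $M_{ij}$ has degree $a_i+a_j$. By minimality, it is zero if $a_i+a_j\le0$. Put
\[ G_+:=\bigoplus_{a_i>0}\OO(-a_i),\qquad G_-:=\bigoplus_{a_i\le0}\OO(-a_i). \]
With respect to this decomposition,
\[ M=\begin{pmatrix}M_+&T^t\\T&0\end{pmatrix},\qquad T:G_+\to G_-^\vee . \]
We define $G:=\ker T\subset G_+$, and we let $Q:G\to G^\vee$ be the restriction of the symmetric form $M_+$.

\begin{lemma}\label{lem:reduce}
The cokernel of $T$ has finite length $\ell$. The pair $(G,Q)$ is a form with discriminant $B$, and $\coker Q\cong\cN$ outside the support of $\coker T$. Moreover
\[ \chi(G(-1))=h^0(A)+\ell . \]
\end{lemma}

\begin{proof}
Suppose that $T$ is not surjective at a point $z$. Then $T^t(z)$ kills a nonzero vector in the fiber of $G_-$. Extend this vector to a local frame of $G_-$. The corresponding row and column of $M$ vanish at $z$, and their common diagonal entry is identically zero. So every term of $\det M$ vanishes to order at least two at $z$, and $z$ is a singular point of $B$. Hence $\ell$ is finite.

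The sheaf $G$ is reflexive, so it is a vector bundle. Where $T$ is surjective, we have $G^\vee=G_+^\vee/T^tG_-$. There the map $G_+^\vee\to\cN$ is surjective as well, with kernel $M_+G+T^tG_-$. This gives $\coker Q\cong\cN$ outside the support of $\coker T$. In particular, the divisor of $\det Q$ is $B$.

Line bundles on $\PP^2$ have no $H^1$. So \eqref{eq:res}, twisted by $-2$, yields
\[ h^0(A)=\sum_{a_i>0}\frac{a_i(a_i-1)}2-\sum_{a_i\le0}\frac{a_i(a_i+1)}2=\chi(G_+(-1))-\chi(G_-^\vee(-1)). \]
By the exact sequence $0\to G\to G_+\to G_-^\vee\to\coker T\to0$, the right side is $\chi(G(-1))-\ell$.
\end{proof}

Let $V$ be the reflection bundle that corresponds to $(G,Q)$. The next lemma is the reason for discarding $G_-$.

\begin{lemma}\label{lem:stable}
The bundle $V$ is stable.
\end{lemma}

\begin{proof}
Let $S\subset V$ be a saturated subsheaf with $0<\rk S<\rk V$. We have to show that $\deg S<0$. The map $V/S^\perp\to S^\vee$ is an isomorphism outside finitely many points, and $\deg V=0$. Hence $\deg S^\perp=\deg S$.

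At a general point of the irreducible divisor of mirrors, $S$ is a subbundle, and its fiber is invariant under the reflection. So this fiber either contains the $(-1)$-eigenline or is orthogonal to it. In the first case, the fiber of $S^\perp$ is orthogonal to the eigenline. Replacing $S$ by $S^\perp$ if necessary, we may assume that the reflection acts trivially on the fiber of $S$.

Then $S$ has a frame of invariant sections near a general point of a mirror. So $p^*p_*S\to S$ is an isomorphism outside finitely many points, and $\deg S=\deg p_*S$. But $p_*S$ is a nonzero subsheaf of $G\subset G_+$, and $G_+$ is a direct sum of line bundles of negative degree. Therefore $\deg S<0$.
\end{proof}

\begin{prop}\label{prop:ineq}
We have $h^0(A)\le\iota/24$. If equality holds, then $T$ is surjective, $\coker Q\cong\cN$, and $V$ is isometric to $V_{\rho_A}$ for a unique reflection representation $\rho_A$.
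\end{prop}

\begin{proof}
Note that $\iota/24=b(b-2)/8-\delta/4-\kappa/3$. Lemmas~\ref{lem:rr} and~\ref{lem:reduce} give
\[ \frac{\iota}{24}-h^0(A)=c_2(V)+\ell+\frac{\delta(V)-\delta}4+\frac{\kappa(V)-\kappa}3 . \]
Outside the support of $\coker T$, the corank of $Q$ is the number of local generators of $\cN$. So by Lemma~\ref{lem:dict}, the essential set of $V$ differs from $\Sigma$ in at most $\ell$ points. Each of them lowers the right side by at most $\frac13$. With Lemma~\ref{lem:stable} and Theorem~\ref{thm:duy} we obtain
\[ \frac{\iota}{24}-h^0(A)\ \ge\ c_2(V)+\frac23\,\ell\ \ge\ 0 . \]

Assume that equality holds. Then $\ell=0$ and $c_2(V)=0$. Thus $T$ is surjective, $\coker Q\cong\cN$, the essential set of $V$ is $\Sigma$, and $V$ comes from an irreducible unitary representation. The bilinear form is a holomorphic section of the unitary flat bundle $\Sym^2V^\vee$, so it is parallel. An irreducible unitary representation that preserves a nonzero symmetric bilinear form is the complexification of a real orthogonal representation. Call this representation $\rho_A$. A meridian acts like the reflection in a chart, so $\rho_A$ is a reflection representation. It is unique because holomorphic maps between unitary flat bundles are parallel.
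\end{proof}

This proves Theorem~\ref{thm:main}(a).

\section{Finiteness of the Monodromy}\label{sec:int}

Let $\rho$ be a reflection representation, regarded as a local system of Euclidean vector spaces on $\PP^2\setminus B$. Let $\Omega$ be a connected open subset of $\PP^2$, or of a line transversal to $B$, with a base point outside $B$. A \emph{root of $\Omega$} is a vector $e$ in the fiber at the base point such that $\langle e,e\rangle=2$ and some meridian lying in $\Omega$ acts as the reflection
\[ s_e(v)=v-\langle v,e\rangle e . \]
We call $\Omega$ \emph{integral} if the inner product of any two of its roots is an integer. This does not depend on the base point, and it passes to smaller sets. Our goal is to show that $\PP^2$ is integral.

Suppose that some meridians generate $\pi_1(\Omega\setminus B)$, that every meridian in $\Omega$ is conjugate to one of them, and that their roots have integral inner products. Then $\Omega$ is integral, because the group generated by these roots is stable under their reflections and hence contains all roots of $\Omega$. In particular, small balls are integral. Indeed, if two reflections commute or satisfy the braid relation, then their roots have inner product $0$, $\pm1$ or $\pm2$.

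We choose affine coordinates $(x,y)$ with the following properties. The lines $x=\mathrm{const}$ are called \emph{vertical}.
\begin{enumerate}[(i)]
\item The common point of the vertical lines is not on $B$, and the line at infinity is transversal to $B$.
\item A vertical line that is not transversal to $B$ has exactly one \emph{special} point, where the intersection multiplicity is $2$, and meets $B$ transversally elsewhere. The special point is a simple tangency, a node or a cusp.
\item Let $P$ be a singular point on the line $x=x_0$, and let $P'$ be another point of $B$ on this line. The tangent at $P'$ meets the two tangents at $P$ in affine points with abscissas $x_1,x_2$, where $x_1=x_2$ for a cusp. The real segment $[x_1,x_2]\subset\CC$ does not contain $x_0$.
\end{enumerate}
Condition (ii) holds for the pencil of lines through a general point. In (iii) we always have $x_1,x_2\ne x_0$. So (i) and (iii) hold if we take as line at infinity a member of the pencil outside finitely many points and real circles.

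A segment in a vertical line is called \emph{integral} if it has an integral neighborhood in $\CC^2$.

\begin{lemma}\label{lem:convex}
Let $C$ be a convex open subset of a vertical line transversal to $B$. If all segments joining two points of $B\cap C$ are integral, then $C$ is integral.
\end{lemma}

\begin{proof}
After a rotation of the coordinate $y$, the points $y_1,\dots,y_m$ of $B\cap C$ have strictly increasing real parts. For $i<j$, a \emph{monotone path} from $y_i$ to $y_j$ is a path in $C$ with strictly increasing real part that avoids the other points. Its homotopy class is determined by the sides on which it passes $y_{i+1},\dots,y_{j-1}$. Such a path $\alpha$ defines a number $c(\alpha)$ up to sign: transport the root of a small loop around $y_i$ along $\alpha$, and take the inner product with the root of a small loop around $y_j$.

We show by induction on $j-i$ that $c(\alpha)$ is an integer. This holds if $\alpha$ runs close to the segment $[y_i,y_j]$, by assumption. Suppose that $\alpha$ and $\alpha'$ differ only in the side on which they pass $y_k$. Then the two transports differ by the reflection at $y_k$, so
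\[ c(\alpha')=\pm c(\alpha)\pm c(\alpha_1)c(\alpha_2), \]
where $\alpha_1$ and $\alpha_2$ are monotone paths from $y_i$ to $y_k$ and from $y_k$ to $y_j$. The last product is an integer by induction. Any two monotone paths from $y_i$ to $y_j$ are connected by such changes, and the claim follows.

Now join all points $y_i$, in the imaginary direction, to an arc in $C$ that runs above them. This gives meridians that generate $\pi_1(C\setminus B)$. The inner products of their roots are the numbers $c(\alpha)$ for the paths that pass above all intermediate points. So $C$ is integral.
\end{proof}

\begin{lemma}\label{lem:segments}
Every vertical segment with end points on $B$ is integral.
\end{lemma}

\begin{proof}
Assume that this is false. Being integral is an open condition on segments, and segments of length zero are integral. By (i), the distance between distinct points of $B$ on a vertical line tends to infinity with $|x|$. Hence there is a shortest counterexample $\sigma=[P,P']$, of length $\lambda>0$, on some line $x=x_0$. By (ii), we may assume that $P'$ is not special. Put $u:=y(P')-y(P)$, so that $|u|=\lambda$.

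Choose a thin convex open neighborhood $C$ of $\sigma$ in its line, such that all points of $B$ in the closure of $C$ lie on $\sigma$. Choose a small disc $\Delta$ around $x_0$, such that $B$ stays away from $\Delta\times\partial C$ and the lines over $\Delta\setminus\{x_0\}$ are transversal. Put $\Omega:=\Delta\times C$ and $C_x:=\{x\}\times C$. For $x\in\Delta\setminus\{x_0\}$, the meridians in $C_x$ generate $\pi_1(\Omega\setminus B)$, by the Zariski--van Kampen argument. Every meridian in $\Omega$ is conjugate to one of them, since every component of $B\cap\Omega$ meets $C_x$. We will deduce that $\Omega$ is integral, which contradicts the choice of $\sigma$.

By Lemma~\ref{lem:convex} and the minimality of $\lambda$, a convex open subset of $C_x$ is integral if its points on $B$ have mutual distances less than $\lambda$. For $x$ close to $x_0$, all distances in $B\cap C_x$ are less than $\lambda$, except possibly those between a point near $P$ and the point $y'(x)$ near $P'$. We distinguish three cases.

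\emph{The point $P$ is not special.} There is one point $y(x)$ near $P$. The holomorphic function $y'(x)-y(x)$ is not constant, because $B$ is not invariant under a vertical translation. By the open mapping theorem, its modulus is less than $\lambda$ for suitable $x$ close to $x_0$. Then $C_x$ is integral, and so is $\Omega$.

\emph{The point $P$ is a node or a cusp.} There are two points $y_1(x),y_2(x)$ near $P$. With the notation of (iii),
\[ y'(x)-y_j(x)=u\Bigl(1-\frac{x-x_0}{x_j-x_0}\Bigr)+o(|x-x_0|),\qquad j=1,2 . \]
Since $x_0\notin[x_1,x_2]$, we can move $x$ in a direction for which both fractions have positive real part. Then both distances are less than $\lambda$. Again $C_x$ and $\Omega$ are integral.

\emph{The point $P$ is a simple tangency.} For small $\varepsilon>0$ we can choose $x=x_0+O(\varepsilon^2)$ such that the two points near $P$ are $y_\pm=y(P)\pm\varepsilon u+O(\varepsilon^2)$. The convex set
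\[ C':=\{(x,y)\in C_x:\ \mathrm{Re}\,((y-y(P))/u)>0\} \]
contains all points of $B\cap C_x$ except $y_-$. Their mutual distances are less than $\lambda$, so $C'$ is integral. Since $B$ is smooth at $P$, the meridians around $y_+$ and $y_-$ inside a small ball at $P$ are equal in $\pi_1(\Omega\setminus B)$. Hence the meridians in $C'$ already generate this group, and every meridian in $\Omega$ is conjugate to one of them. So $\Omega$ is integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Lemmas~\ref{lem:convex} and~\ref{lem:segments}, a transversal vertical line is integral. Its meridians generate $\Pi$, so $\PP^2$ is integral. The set $\Phi$ of all roots lies on a sphere, and distinct roots have distance at least $\sqrt2$. So $\Phi$ is finite. It is stable under its own reflections, and it spans $\RR^r$ because $\rho$ is irreducible. Thus $\Phi$ is an irreducible crystallographic root system in which all roots have the same length. It has type $A_r$, $D_r$ or $E_r$ \cite[Chapter~2]{Hu}, and $\rho(\Pi)$ is its Weyl group.
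\end{proof}

\section{Construction of the Covers}\label{sec:cover}

\subsection{From Representations to Square Roots}

Let $\rho$ be a reflection representation of dimension $r$, and let $(G_\rho,Q_\rho)$ be the form that corresponds to $V_\rho$. The image $W$ of $\rho$ is finite. So $\rho$ defines a Galois cover $q:Y\to\PP^2$ with group $W$, where $Y$ is an irreducible normal projective surface. We have $G_\rho=(q_*\OO_Y\otimes\CC^r)^W$, because both sheaves are reflexive and they agree outside the singular points of $B$. Therefore
\begin{equation}\label{eq:van}
H^0(G_\rho(-k))=0\ \text{ for }k\ge0,\qquad H^1(G_\rho(-k))=0\ \text{ for }k\ge1 .
\end{equation}
The first statement holds because $\rho$ has no invariant vector. The second follows from Mumford's theorem \cite{Mu} that $H^1(Y,L^{-1})=0$ for an ample line bundle $L$ on a normal complex projective surface.

\begin{lemma}\label{lem:converse}
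There is a unique square root $A_\rho$ with $\coker Q_\rho\cong\nu_*A_\rho(2)$, and it is extremal.
\end{lemma}

\begin{proof}
The cokernel is annihilated by $F$ and has projective dimension one. So it is a torsion free sheaf on $B$, of rank one. By Lemma~\ref{lem:dict}, it needs two local generators exactly at the points of $\Sigma$. Over the local ring of a node or a cusp, a torsion free module of rank one is either free or isomorphic to the normalization. Hence the cokernel is $\nu_*A(2)$ for a unique line bundle $A$ on $R$. Since $Q_\rho$ is symmetric,
\[ \nu_*A(2)\cong\mathcal{E}xt^1_{\PP^2}(\nu_*A(2),\OO)\cong\nu_*\bigl(A^{-1}(-2)\otimes\omega_R(3)\bigr). \]
So $A^2\cong\omega_R(-1)$. Using \eqref{eq:van}, Serre duality and Lemma~\ref{lem:rr} with $c_2(V_\rho)=0$, we get
\[ h^0(A)=h^0(G_\rho^\vee(-2))=h^2(G_\rho(-1))=\chi(G_\rho(-1))=\frac{\iota}{24}. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
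We show that $A\mapsto\rho_A$ and $\rho\mapsto A_\rho$ are inverse to each other. If $A$ is extremal, then $A_{\rho_A}=A$ by Proposition~\ref{prop:ineq}.

Conversely, let $\rho$ be given, and apply the construction of Section~\ref{sec:ineq} to $A=A_\rho$. The map $T$ is surjective, so we have an exact sequence $0\to G_-\to G_+^\vee\to G^\vee\to0$. By \eqref{eq:van},
\[ \Hom(G_-,G_\rho)=\bigoplus_{a_i\le0}H^0(G_\rho(a_i))=0,\qquad
\Ext^1(G_+^\vee,G_\rho)=\bigoplus_{a_i>0}H^1(G_\rho(-a_i))=0 . \]
Hence $\Ext^1(G^\vee,G_\rho)=0$. So the surjection $G^\vee\to\cN=G_\rho^\vee/G_\rho$ lifts to a nonzero map $G^\vee\to G_\rho^\vee$, which sends $G$ into $G_\rho$. By \eqref{eq:V}, it induces a nonzero holomorphic map $V_{\rho_A}\to V_\rho$. This map is parallel, and Schur's lemma gives $\rho_A\cong\rho$.
\end{proof}

\subsection{The Multiplication Table}

Let $A$ be extremal, and let $(G,Q)$ be the form constructed from it in Section~\ref{sec:ineq}. Let $K\subset G$ be the subsheaf that is locally generated by the columns of the adjugate matrix $FQ^{-1}$. We consider symmetric trilinear forms $\tau\in H^0(\PP^2,\Sym^3G^\vee)$ that satisfy
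\begin{equation}\label{eq:cubic}
\tau(K,G,G)\equiv0 \pmod F,\qquad \tau(K,K,K)\equiv0\pmod{F^2}.
\end{equation}
This is a homogeneous linear system on a vector space of finite dimension.

\begin{theorem}\label{thm:cover}
The simple covers of degree at least $3$ with branching curve $B$ and essential set $\Sigma$ correspond bijectively to the extremal square roots for which \eqref{eq:cubic} has a solution $\tau\ne0$.

In this case $\tau$ is unique up to a scalar, and the degree of the cover is $n=\rk G+1$. Scale $\tau$ so that the complete contraction of $\tau\otimes\tau$ by $Q^{-1}$ is $(n-1)(n-2)/n$. Then the cover is $\Spec(\OO\oplus G)$, with the product
\begin{equation}\label{eq:mult}
u\cdot v=\frac1n\,Q(u,v)+Q^{-1}\tau(u,v,\cdot)\qquad(u,v\in G).
\end{equation}
\end{theorem}

\begin{proof}
The congruences \eqref{eq:cubic} can be tested at the smooth points of $B$. In the frame \eqref{eq:frame}, the sheaf $K$ is generated by $g_1,xg_2,\dots,xg_r$. So \eqref{eq:cubic} says that $x$ divides $\tau(g_1,g_i,g_j)$ for all $i,j$, and that $x^2$ divides $\tau(g_1,g_1,g_1)$. Since $e_1=g_1/t$ and $x=t^2$, this holds if and only if all values $\tau(e_i,e_j,e_k)$ are holomorphic in the chart. By Hartogs' theorem, the solutions of \eqref{eq:cubic} are therefore the holomorphic sections of $\Sym^3V^\vee$ on $\cP$. These sections are parallel. So they are the cubic forms invariant under the Weyl group $\rho_A(\Pi)$.

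The degrees of the basic invariants are listed in \cite[Section~3.7]{Hu}. The degree $3$ occurs once for type $A_r$ with $r\ge2$. It does not occur for $A_1$, for $D_r$ with $r\ge4$, or for $E_6,E_7,E_8$. Together with Theorem~\ref{thm:main} and the description of simple covers in Section~\ref{sec:setup}, this proves the bijection, the uniqueness of $\tau$ and the formula for $n$.

For the cover $f:X\to\PP^2$ we have $f_*\OO_X=(q_*\OO_Y\otimes\CC^n)^{S_n}$, where $\CC^n$ has the coordinatewise product. Splitting $\CC^n$ into the constants and the vectors with sum zero gives $f_*\OO_X=\OO\oplus G$. We can choose this identification so that $Q(u,v)=\tr(uv)$. The form $\tau_0(u,v,w)=\tr(uvw)$ comes from an invariant cubic form, so it solves \eqref{eq:cubic}. The product of $f_*\OO_X$ is \eqref{eq:mult} with $\tau=\tau_0$, as one sees by taking the trace against $1$ and against $w\in G$.

Let $\epsilon_1,\dots,\epsilon_n$ be the orthogonal projections of the unit vectors to the hyperplane with sum zero. Then $\tau_0=\sum\epsilon_i^{\otimes3}$, and its complete contraction with itself is
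\[ \sum_{i,j}\langle\epsilon_i,\epsilon_j\rangle^3=n\Bigl(1-\frac1n\Bigr)^3-\frac{n(n-1)}{n^3}=\frac{(n-1)(n-2)}n . \]
So the scaled solution is $\pm\tau_0$. The two signs give isomorphic algebras, via $u\mapsto-u$ on $G$.
\end{proof}

\begin{remark}\label{rem:small}\rm
We have $\deg G=-b/2$ and $G\subset G_+$, so $r=\rk G\le b/2$. If $\Sigma$ is not empty, then $r\ge2$. For $r=2,3$ the Weyl group has type $A$, and \eqref{eq:cubic} need not be tested. The Weyl group of type $D_r$ maps onto $S_r$, taking reflections to transpositions. So an extremal square root with $r\ne6,7,8$ always yields a simple cover branched along $B$, possibly with fewer essential points.
\end{remark}

\section{The Whole Algorithm}\label{sec:alg}

Theorems~\ref{thm:main} and~\ref{thm:cover} prove that the following procedure is correct. With the partial normalization at $\Sigma$ in place of the normalization, it returns the simple covers with essential set $\Sigma$.

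\floatname{algorithm}{Algorithm}
\renewcommand{\thealgorithm}{CurveToCovers}
\begin{algorithm}[H]
\caption{}
\begin{algorithmic}[1]
  \Require an irreducible curve $B\subset\PP^2$ of even degree $b$, with $\delta$ nodes, $\kappa$ cusps and no other singularities.
  \Ensure all generic covers of degree at least $3$ with branching curve $B$.
  \Statex
  \State {\bf Compute} the normalization $R$ and $\iota:=3b(b-2)-6\delta-8\kappa$.
  \For{each $A$ with $A^2\cong\omega_R(-1)$ and $h^0(A)=\iota/24$}
    \State {\bf Compute} the symmetric minimal resolution \eqref{eq:res} of $\nu_*A(2)$.
    \State {\bf Let} $G:=\ker T$ and $Q:=M_+|_G$.
    \State {\bf Solve} the linear system \eqref{eq:cubic}.
    \If{there is a solution $\tau\ne0$}
      \State {\bf Scale} $\tau$ and {\bf output} $\Spec(\OO\oplus G)$ with the product \eqref{eq:mult}.
    \EndIf
  \EndFor
\end{algorithmic}
\end{algorithm}

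The loop inspects $2^{2g}$ line bundles, where $g$ is the genus of $R$. We make no claim of efficiency, and we have not implemented the procedure. In the following examples, all singular points are essential.

\begin{example}\rm
Let $B$ be a sextic with six cusps and no nodes. Then $g=4$, $\iota/24=1$ and $\deg A=0$. So a square root is extremal if and only if it is trivial. The trivial bundle is a square root if and only if $\omega_R(-1)$, which has degree zero, has a nonzero section. Its sections are the conics through the cusps. By Remark~\ref{rem:small}, $B$ is the branching curve of a generic cover if and only if its cusps lie on a conic. This is Zariski's theorem.
\end{example}

\begin{example}\rm
Let $B$ be the dual of a general smooth plane curve of degree $m\ge3$. Then $\iota=0$, so all $2^{2g}$ square roots are extremal. For $m=3$ we have $b=6$ and $g=1$. By Remark~\ref{rem:small}, there are exactly four generic covers. These are the four covers of Chisini \cite{Ch,Ca}, three of which are the quadratic planar maps in \cite{HS}.

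For $m\ge4$, condition \eqref{eq:cubic} is not automatic. Take a connected unramified double cover of the smooth curve. The $2m$ points over a variable line section are permuted by the Weyl group of type $D_m$. The corresponding square root is extremal, but \eqref{eq:cubic} has only the zero solution.
\end{example}

\begin{example}\rm
Consider the two families treated by Segre \cite{Se} and by Hoxhaj and Schicho \cite{HS}. For a general projection of a smooth surface of degree $n$ in $\PP^3$, we have $\iota=4n(n-1)(n-2)$. The extremal square root is $\OO_R(n-3)$, with $\binom n3$ independent sections. For a generic map $\PP^2\to\PP^2$ of polynomial degree $d$, we have $\iota=12(d-1)(d-2)$. The extremal square root is cut out on the ramification curve by the forms of degree $d-3$ in the source plane, and it has $\binom{d-1}2$ independent sections.
\end{example}

\end{document}
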